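\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\MC}{\mathsf{MC}}
\newcommand{\mc}{\mathcal{MC}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Linf}{$L_\infty$}

\begin{document}

\title{The Derived Maurer-Cartan Locus and the Poincar\'e Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Getzler associated to a differential graded Lie algebra $L$ a
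  cosimplicial scheme $\MC^\bullet(L)$, whose normalized algebra of
  functions receives a quasi-isomorphism from the Chevalley-Eilenberg
  algebra of the positive part of $L$. We give a short proof of this
  theorem, using a double complex whose rows and columns are
  contracted by explicit homotopies. The proof needs neither the
  Dold-Kan equivalence nor the Eilenberg-Zilber theorem, and it applies
  to every connective differential graded commutative algebra in
  characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Over a field $K$ of characteristic zero, an affine derived scheme has
two kinds of coordinate ring: a differential graded commutative
algebra, as in Tate~\cite{Tate}, and a simplicial commutative algebra,
as in Quillen~\cite{Quillen}. Normalization turns the second kind into
the first. For the derived schemes defined by the Maurer-Cartan
equation, Getzler~\cite{G} found an explicit construction going the
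other way. The purpose of this paper is to deduce his comparison
theorem from the Poincar\'e lemma.

We grade commutative algebras homologically, so that $A_q=A^{-q}$. A
\textbf{dg algebra} is a unital differential graded commutative
$K$-algebra $A$ with $A_q=0$ for $q<0$, and $A^\sharp$ is the graded
algebra obtained by forgetting its differential. A dg algebra
concentrated in degree $0$ is called \textbf{ordinary}. Tensor
products are taken over $K$, and obey the Koszul sign rule.

Differential graded Lie algebras keep their cohomological grading. Let
$L$ be one of \textbf{finite type}: each $L^i$ is finite-dimensional,
and $L^i=0$ for $i\ll0$. Its \textbf{Maurer-Cartan locus} $\MC(L)$ is
the closed subscheme of the affine space $L^1$ on which the curvature
$\delta\mu+\tfrac12[\mu,\mu]$ is zero.

Let $\{x_\alpha\}$ be a homogeneous basis of
$L_+=\bigoplus_{i>0}L^i$, and let $\{\xi^\alpha\}$ be the dual basis
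of the graded vector space $V$ with $V_q=(L^{q+1})^\vee$. The
\textbf{Chevalley-Eilenberg algebra} $\CO(\mc(L))$ of $L_+$ is the
free graded commutative algebra $\Sym V$, with the differential for
which the tautological element $\sum x_\alpha\otimes\xi^\alpha$ has
curvature zero. (In each $L^i\otimes\Sym V$, this equation involves
finitely many terms.)

Let $\Lambda^n$ be the dg algebra freely generated by elements
$e_0,\dots,e_n$ of homological degree $1$, with $de_i=1$. An
order-preserving map $f$ from $[m]=\{0,\dots,m\}$ to $[n]$ gives a
morphism $f\colon\Lambda^m\to\Lambda^n$, which sends $e_i$ to
$e_{f(i)}$.

\begin{definition}[Getzler~\cite{G}]
  The affine schemes $\MC^n(L)=\MC(L\otimes\Lambda^n)$, $n\ge0$, with
  the maps induced by these morphisms, form a cosimplicial scheme
  $\MC^\bullet(L)$, called the \textbf{derived Maurer-Cartan locus}.
\end{definition}

Here is the main theorem of \cite{G}, written in our grading.

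\begin{theorem}
  \label{main}
  The normalized chain complex $N_*(\CO(\MC^\bullet(L)))$ is a dg
  algebra, and there is a quasi-isomorphism of dg algebras
  \begin{equation*}
    \Phi\colon\CO(\mc(L))\longrightarrow N_*(\CO(\MC^\bullet(L))) ,
  \end{equation*}
  natural in $L$.
\end{theorem}

Getzler constructs $\Phi$ from coordinate formulas for the cofaces and
codegeneracies of $\MC^\bullet(L)$. He filters both sides by powers of
the augmentation ideal in order to reduce to abelian $L$, and settles
that case by the Dold-Kan equivalence, the Eilenberg-Zilber theorem,
and passage to invariants of the symmetric groups. (When $L^1\ne0$,
the filtration is infinite already in degree $0$, so this reduction
also raises a question of convergence.)

By the description of $\Lambda^n$ in \cite[Section~3]{G}, the
simplicial algebra $\CO(\MC^\bullet(L))$ is the value at $\CO(\mc(L))$
of the left adjoint of $N_*$. The theorem is therefore closely related
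to the statement that the unit of this adjunction is a
quasi-isomorphism on cofibrant algebras. Quillen sketched a proof of
this in the connected case \cite[p.~223]{RH}. Detailed proofs are given
by Berest, Ramadoss and Yeung \cite[Appendix~A]{BRY}, who likewise
reduce to free algebras and apply the Eilenberg-Zilber theorem, and by
Taroyan~\cite{Taroyan}, who follows Quillen's method.

Our proof makes no reduction to the abelian case. We place both sides
of the theorem on the edges of a single double complex, whose $n$th
column is the Chevalley-Eilenberg algebra
$\CO(\mc(L\otimes\Lambda^n))$. Each column is a de~Rham complex, and
resolves $\CO(\MC^n(L))$ by the Poincar\'e lemma. The rows resolve
$\CO(\mc(L))$, because setting $e_n=0$ gives an extra degeneracy.
Finally, taking the coefficient of $e_1\dots e_n$ lifts $\Phi$ to a
section of the resolution by rows. The Lie bracket plays no part in
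any of these steps, and the argument works for an arbitrary dg algebra
in place of $\CO(\mc(L))$, cofibrant or not.

This use of a double complex is modeled on Weil's proof of de~Rham's
theorem~\cite{Weil}, and the rows are an instance of Godement's
standard construction \cite[Appendice]{Godement}. The description of
iterated de~Rham complexes by maps from odd affine spaces is familiar
in supergeometry: see Kochan and \v{S}evera~\cite{KS}. The map $\Phi$
is Getzler's, as are the generators $\eps_i$ used below and the
observation that a Maurer-Cartan element of $L\otimes\Lambda^n$ may be
prescribed freely modulo $e_0$; we do not, however, rely on any result
of \cite{G}.

Section~2 states the two classical facts that we use. The double
complex is constructed in Section~3, and Theorem~\ref{main} is proved
in Section~4. Section~5 records the result for arbitrary dg algebras
and for \Linf-algebras.

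\section{Normalized chains and double complexes}

Let $d^i\colon[n-1]\to[n]$ be the order-preserving injection which
omits $i$, and let $s^i\colon[n+1]\to[n]$ be the order-preserving
surjection which takes the value $i$ twice. They act on a simplicial
vector space $B_\bullet$ by the faces $\p_i$ and the degeneracies
$\sigma_i$. Write $C_*(B)$ for the complex with terms $B_n$ and
differential $\p=\sum_{i=0}^n(-1)^i\p_i$. The \textbf{normalized chain
  complex} $N_*(B)$ is its quotient by the images of the degeneracies.

A \textbf{$(p,q)$-shuffle} is a partition of $\{0,\dots,p+q-1\}$ into
subsets $I=\{i_1<\dots<i_p\}$ and $J=\{j_1<\dots<j_q\}$. We write
$\sgn(I,J)$ for the sign of the permutation
$(i_1,\dots,i_p,j_1,\dots,j_q)$, and put
$\sigma_I=\sigma_{i_p}\dots\sigma_{i_1}$ and
$\sigma_J=\sigma_{j_q}\dots\sigma_{j_1}$.

\begin{proposition}[Eilenberg and Mac\,Lane~\cite{EM}, Sections~4--6]
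  \label{EM}
  The projection $C_*(B)\to N_*(B)$ is a quasi-isomorphism. If
  $B_\bullet$ is a simplicial commutative algebra, then $N_*(B)$ is a
  dg algebra under the product
  \begin{equation}
    \label{shuffle}
    x*y=\sum_{(I,J)}\sgn(I,J)\,\sigma_J(x)\,\sigma_I(y) ,
    \qquad x\in B_p ,\ y\in B_q ,
  \end{equation}
  where the sum runs over all $(p,q)$-shuffles.
\end{proposition}

Let $(X_{n,q})_{n,q\ge0}$ be a double complex, with commuting
differentials $\p$ and $d$ which lower $n$ and $q$ respectively. Its
\textbf{total complex} $\Tot X$ has $X_{n,q}$ in degree $n+q$, and
differential $\p+(-1)^nd$. The following standard fact is
\cite[Lemma~2.7.3]{Weibel}, applied to the augmented double complex.

\begin{lemma}
  \label{double}
  If $X_{0,*}\to Y_*$ is a chain map such that
  $\dots\to X_{1,q}\to X_{0,q}\to Y_q\to0$ is exact for every $q$,
  then the induced map $\Tot X\to Y$ is a quasi-isomorphism. The same
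  holds with the two indices exchanged.
\end{lemma}

\section{The de Rham resolution}

Let $A$ be any dg algebra. Its \textbf{de~Rham algebra} $TA$ is the
algebra of differential forms of $A^\sharp$ relative to $A_0$.
Explicitly, $TA$ is the graded commutative algebra generated by the
image of a homomorphism $\iota$ from $A^\sharp$, together with
elements $a'$ of degree $|a|-1$ depending linearly on $a\in A$,
subject to the relations
\begin{equation}
  \label{relations}
  (ab)'=a'\,\iota(b)+(-1)^{|a|}\iota(a)\,b' , \qquad
  a'=0 \quad\text{if $|a|=0$.}
\end{equation}
Its differential is given by $d\iota(a)=a'$ and $d(a')=0$; it does not
involve the differential of $A$.

\begin{lemma}[Poincar\'e lemma]
  \label{poincare}
  We have $H_q(TA)=0$ for $q>0$.
\end{lemma}
\begin{proof}
  The formulas $h\iota(a)=0$ and $h(a')=|a|\,\iota(a)$ respect
  \eqref{relations}, since $|ab|=|a|+|b|$, and so define a derivation
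  $h$ of $TA$ of degree $1$. The derivation $E=dh+hd$ multiplies both
  $\iota(a)$ and $a'$ by $|a|$. It therefore multiplies a monomial
  $\iota(a_0)\,a_1'\dots a_k'$ of degree $q$ by $q+k$. Since these
  monomials span $TA$ and $E$ commutes with $d$, any cycle of degree
  $q>0$ is a sum of cycles $z$ with $Ez=mz$ for a positive integer
  $m$. Such a cycle is the boundary of $hz/m$.
\end{proof}

\begin{lemma}
  \label{adjoint}
  For dg algebras $R$, there is a natural bijection
  $\Hom(TA,R)\cong\Hom(A,\Lambda^0\otimes R)$. The identity of $TA$
  corresponds to the morphism
  \begin{equation*}
    u\colon A\to\Lambda^0\otimes TA , \qquad
    u(a)=\iota(a)+e_0\bigl(\iota(da)-a'\bigr) .
  \end{equation*}
\end{lemma}
\begin{proof}
  We identify both sides with the set of homomorphisms of graded
  algebras $f\colon A^\sharp\to R^\sharp$. Such an $f$ extends
  uniquely to a morphism of dg algebras $TA\to R$, by
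  $a'\mapsto df(a)$; this vanishes for $|a|=0$ because $R_{-1}=0$.

  On the other side, a linear map
  $f+e_0g\colon A\to\Lambda^0\otimes R$ of degree $0$ is a chain map
  if and only if $g=fd-df$ and $gd=-dg$, and the first equation
  implies the second. If this chain map is a homomorphism, so is its
  reduction $f$ modulo $e_0$. Conversely, if $f$ is a homomorphism,
  then $g=fd-df$ satisfies $g(ab)=g(a)f(b)+(-1)^{|a|}f(a)g(b)$, which
  says that $f+e_0g$ is a homomorphism.
\end{proof}

We now iterate. Put $D_{-1}=A$ and $D_n=TD_{n-1}$ for $n\ge0$, and
extend the notation of the introduction by $[-1]=\emptyset$ and
$\Lambda^{-1}=K$. Identify $\Lambda^n$ with
$\Lambda^{n-1}\otimes\Lambda^0$, the last factor being generated by
$e_n$. Lemma~\ref{adjoint} gives natural bijections
\begin{equation}
  \label{represent}
  \Hom(D_n,R)\cong\Hom(A,\Lambda^n\otimes R) ,
\end{equation}
with universal morphisms $u_n\colon A\to\Lambda^n\otimes D_n$ given by
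$u_{-1}=1$ and $u_n=(1\otimes u)u_{n-1}$. Hence an order-preserving
map $f\colon[m]\to[n]$ determines a unique morphism of dg algebras
$f^*\colon D_n\to D_m$ such that
\begin{equation}
  \label{natural}
  (1\otimes f^*)\,u_n=(f\otimes1)\,u_m .
\end{equation}
This makes $D_\bullet$ a simplicial dg algebra, with an augmentation
$\p_0\colon D_0\to A$. We call it the \textbf{de~Rham resolution} of
$A$. It depends functorially on $A$.

For $I=\{i_1<\dots<i_k\}$, write $e_I=e_{i_1}\dots e_{i_k}$, and expand
\begin{equation*}
  u_n(a)=\sum_{I\subset[n]}e_I\,a_I , \qquad a_I\in D_n , \quad
  |a_I|=|a|-|I| .
\end{equation*}
We leave $n$ out of the notation $a_I$, since the formula for $u$
shows that $\iota\colon D_{n-1}^\sharp\to D_n^\sharp$ takes $a_I$ to
$a_I$ for $I\subset[n-1]$. The same formula shows that the
coefficients of $u$ generate $TA$ as a graded algebra. As $u$ is a
homomorphism, it follows by induction on $n$ that the elements $a_I$
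generate $D_n^\sharp$. Taking $f=d^i$ in \eqref{natural}, we find the
faces:
\begin{equation}
  \label{faces}
  \p_i(a_I)=
  \begin{cases}
    0 , & i\in I , \\
    a_J , & I=d^i(J) .
  \end{cases}
\end{equation}

\begin{lemma}
  \label{rows}
  The sequence
  $\dots\xrightarrow{\p}D_1\xrightarrow{\p}D_0\xrightarrow{\p}A\to0$
  is exact.
\end{lemma}
\begin{proof}
  For $n\ge0$, the homomorphism
  $\iota\colon D_{n-1}^\sharp\to D_n^\sharp$ satisfies $\p_n\iota=1$,
  and $\p_i\iota=\iota\p_i$ for $i<n$: by \eqref{faces}, these
  identities hold on the generators $a_I$. Thus
  $\p\iota-\iota\p=(-1)^n$ on $D_{n-1}$, where $\p=0$ on $D_{-1}$. If
  $z\in D_{n-1}$ and $\p z=0$, then $z=(-1)^n\p\iota(z)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $A=\CO(\mc(L))$, let $D_\bullet$ be its de~Rham resolution, and
let $B_n=H_0(D_n)$ for $n\ge0$.

\begin{lemma}
  \label{identify}
  There is a natural isomorphism of simplicial algebras
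  $B_\bullet\cong\CO(\MC^\bullet(L))$.
\end{lemma}
\begin{proof}
  Let $R$ be an ordinary algebra. Homomorphisms of graded algebras $f$
  from $\Sym V$ to $\Lambda^n\otimes R$ correspond to elements
  $\sum x_\alpha\otimes f(\xi^\alpha)$ of degree $1$ in
  $L\otimes\Lambda^n\otimes R$. By the definition of the differential
  of $A$, the curvature of this element is
  $\sum\pm\,x_\alpha\otimes(df-fd)(\xi^\alpha)$, which is zero exactly
  when $f$ is a chain map. So the set of $R$-points of $\MC^n(L)$ is
  \begin{equation*}
    \Hom(A,\Lambda^n\otimes R)\cong\Hom(D_n,R)=\Hom(B_n,R) .
  \end{equation*}
  These bijections are natural in $R$, $[n]$ and $L$.
\end{proof}

The first assertion of the theorem now follows from
Proposition~\ref{EM}. For $a\in A$ and $n\ge0$, let
\begin{equation*}
  \phi_n(a)=a_{\{1,\dots,n\}}\in D_n
\end{equation*}
be the coefficient of $e_1\dots e_n$ in $u_n(a)$. It has degree
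$|a|-n$, and so vanishes for $n>|a|$. When $n=|a|$, denote its class
in $B_n$ by $\Phi(a)$. Passing to normalized chains, we obtain a
natural linear map
\begin{equation*}
  \Phi\colon A\longrightarrow N_*(B) .
\end{equation*}
The next two lemmas complete the proof of the theorem.

\begin{lemma}
  \label{quasi}
  The map $\Phi$ is a quasi-isomorphism of complexes.
\end{lemma}
\begin{proof}
  Consider the double complex $(D_n)_{n\ge0}$, with differentials $\p$
  and $d$. The augmentation $D_0\to A$ and the projections
  $D_n\to H_0(D_n)$ induce chain maps
  \begin{equation*}
    A\xleftarrow{\ \rho\ }\Tot D\xrightarrow{\ \pi\ }C_*(B) .
  \end{equation*}
  Both are quasi-isomorphisms by Lemma~\ref{double}: for $\rho$, the
  required exactness is Lemma~\ref{rows}, and for $\pi$, it is
  Lemma~\ref{poincare}, since $D_n=TD_{n-1}$.

  Take the coefficient of $e_1\dots e_n$ in the equation
  $u_n(da)=du_n(a)$. The only monomial $e_I$ whose differential
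  contains $e_1\dots e_n$ is $e_0e_1\dots e_n$, so that
  \begin{equation*}
    \phi_n(da)=a_{\{0,\dots,n\}}+(-1)^nd\phi_n(a)
    =\p\phi_{n+1}(a)+(-1)^nd\phi_n(a) ,
  \end{equation*}
  where the second equality is \eqref{faces}. Thus $\phi=\sum_n\phi_n$
  is a chain map from $A$ to $\Tot D$. We have
  $\rho\phi(a)=\p_0(a_\emptyset)=a$, so $\phi$ is a quasi-isomorphism.
  Finally, $\Phi$ is the composite of $\phi$, $\pi$, and the
  quasi-isomorphism $C_*(B)\to N_*(B)$.
\end{proof}

\begin{lemma}
  \label{product}
  The map $\Phi$ is a homomorphism of algebras.
\end{lemma}
\begin{proof}
  Clearly $\Phi(1)=1$. The graded algebra
  $\bar\Lambda^n=\Lambda^n/e_0\Lambda^n$ is the exterior algebra on
  the elements $\eps_i=e_{i+1}-e_i$, $0\le i<n$, and in this quotient
  $\eps_0\dots\eps_{n-1}=e_1\dots e_n$. Let
  $\bar u_n\colon A^\sharp\to\bar\Lambda^n\otimes B_n$ be the
  homomorphism induced by $u_n$. If $|a|=n$, then
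  $\bar u_n(a)=\eps_0\dots\eps_{n-1}\,\Phi(a)$.

  The codegeneracy $s^j$ fixes $e_0$, kills $\eps_j$, and renumbers
  the remaining $\eps_i$ in order. Let $a\in A_p$, $b\in A_q$ and
  $n=p+q$, and let $(I,J)$ be a $(p,q)$-shuffle. The map
  $f=s^{j_1}\dots s^{j_q}\colon[n]\to[p]$ takes
  $\eps_I=\eps_{i_1}\dots\eps_{i_p}$ to $\eps_0\dots\eps_{p-1}$, and
  kills the other monomials of degree $p$ in the $\eps_i$. Since
  $f^*=\sigma_J$, equation \eqref{natural} shows that the coefficient
  of $\eps_I$ in $\bar u_n(a)$ is $\sigma_J\Phi(a)$. The same argument
  applies to $b$, so that
  \begin{equation*}
    \bar u_n(a)=\sum_{(I,J)}\eps_I\,\sigma_J\Phi(a) , \qquad
    \bar u_n(b)=\sum_{(I,J)}\eps_J\,\sigma_I\Phi(b) .
  \end{equation*}
  In the product of these sums, terms coming from different shuffles
  vanish, while $\eps_I\eps_J=\sgn(I,J)\,\eps_0\dots\eps_{n-1}$. By
  \eqref{shuffle}, the equation $\bar u_n(ab)=\bar u_n(a)\bar u_n(b)$
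  therefore reads $\Phi(ab)=\Phi(a)*\Phi(b)$.
\end{proof}

For a generator $\xi\in(L^{n+1})^\vee$, the function $\Phi(\xi)$
reduces a point of $\MC^n(L)$ modulo $e_0$, and evaluates $\xi$ on the
coefficient of $\eps_0\dots\eps_{n-1}$. Thus $\Phi$ is the
homomorphism of \cite[Section~5]{G}, up to the sign convention chosen
for the generators of the Chevalley-Eilenberg algebra.

\section{Generalization to arbitrary dg algebras}

The Lie algebra $L$ appeared only in Lemma~\ref{identify}. The proofs
of Lemmas~\ref{quasi} and~\ref{product} use no property of the dg
algebra $A$, so we have proved the following statement, which has no
freeness or finiteness hypothesis.

\begin{theorem}
  \label{general}
  Let $A$ be a dg algebra. The functors
  $R\mapsto\Hom(A,\Lambda^n\otimes R)$ on ordinary algebras are
  represented by the terms of a simplicial commutative algebra
  $B_\bullet$, and $\Phi\colon A\to N_*(B)$ is a natural
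  quasi-isomorphism of dg algebras.
\end{theorem}

This covers the extension to \Linf-algebras stated in
\cite[Section~6]{G}. Let $L$ be an \Linf-algebra of finite type such
that for each $i$, only finitely many of the brackets of $L_+$ have a
nonzero component in $L^i$. This is exactly the condition for the
Chevalley-Eilenberg differential to be defined on $\Sym V$ without
completion, and it is the role played by nilpotence in \cite{G}.
Define $\CO(\mc(L))$ and $\MC^\bullet(L)$ as in the introduction,
using the curvature $\sum_{k\ge1}\frac{1}{k!}[\mu,\dots,\mu]$, whose
$k$th term is the $k$-fold bracket. The proof of Lemma~\ref{identify}
is unchanged, and Theorem~\ref{general} gives the following corollary.

\begin{corollary}
  Theorem~\ref{main} holds for every such \Linf-algebra $L$.
\end{corollary}

\begin{example}
  Let $A$ be the Koszul complex of a polynomial $F(x)$, with
  generators $x$ and $y$ of degrees $0$ and $1$, and $dy=F(x)$. Then
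  $u_n(x)=x$ and $u_n(y)=y_\emptyset+e_0y_0+\dots+e_ny_n$. The graded
  algebra $D_n^\sharp$ is freely generated by $x,y_0,\dots,y_n$ in
  degree $0$ and $y_\emptyset$ in degree $1$, and
  \begin{equation*}
    d(y_\emptyset)=F(x)-y_0-\dots-y_n .
  \end{equation*}
  Thus the $n$th column of the double complex is the Koszul resolution
  of the smooth hypersurface $y_0+\dots+y_n=F(x)$, whose coordinate
  ring is $B_n$. We have $\Phi(y)=y_1\in B_1$, and its boundary is
  $y_0=F(x)\in B_0$.
\end{example}

\end{document}
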